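\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\DI}{DI}
\DeclareMathOperator{\Hdim}{H.\!dim}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\title[Hausdorff dimension of singular pairs]
  {A short calculation of the Hausdorff dimension of singular pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, elementary proof of Cheung's theorem that the singular
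  vectors in $\R^2$ form a set of Hausdorff dimension $\tfrac43$.
Both bounds come from counting primitive vectors in a planar lattice.
The argument also shows that the $\delta$-Dirichlet improvable pairs
  have dimension at most $\tfrac43+10\delta$.
\end{abstract}
\maketitle

\section{Introduction}
For $\delta>0$, write $\DI_\delta(d)$ for the set of $\bx\in\R^d$ such that
\begin{equation}\label{ieq:sing}
  \|q\bx-\bp\|<\delta T^{-1/d},\qquad 0<q<T
\end{equation}
  can be solved in $(\bp,q)\in\Z^d\times\Z$ for every sufficiently large $T$.
The elements of $\Sing(d)=\bigcap_{\delta>0}\DI_\delta(d)$ are called
  \emph{singular}.
This set does not depend on the norm, and we use the Euclidean one.
Our purpose is to give a short proof of the following result.

\begin{theorem}[Cheung \cite{Ch11}]\label{thm:main}
  $\Hdim\Sing(2)=\frac43$.
\end{theorem}

\subsection*{Divergent trajectories}
By Dani's correspondence \cite{Da85}, singular pairs describe the divergent
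  trajectories of $\diag(e^t,e^t,e^{-2t})$ on $\SL_3\R/\SL_3\Z$.
Cheung deduced from Theorem~\ref{thm:main} that these trajectories fill
  a set of dimension $\tfrac{22}{3}$.
The flow plays no part in our proof.

\subsection*{Related results}
Cheung and Chevallier \cite{CC16} showed that $\Hdim\Sing(d)=d^2/(d+1)$ for
  all $d\ge2$.
For singular matrices, Kadyrov, Kleinbock, Lindenstrauss and Margulis
  \cite{KKLM} obtained the sharp upper bound from integral inequalities on the
  space of lattices, and Das, Fishman, Simmons and Urba\'nski \cite{DFSU}
  obtained the exact dimension from their variational principle.
The lower bound in Theorem~\ref{thm:main} also follows from the estimates of
  Bugeaud, Cheung and Chevallier \cite{BCC} for uniform exponents.
The weighted problem was solved in the plane by Liao, Shi, Solan and Tamam
  \cite{LSST}.
In higher dimensions the weighted lower bound is due to Kim and Park \cite{KP},
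  and the matching upper bound to Yang and Zhu \cite{YZ}.

\subsection*{Further applications}
We obtain the upper bound in the following form.

\begin{theorem}\label{thm:DI}
  For every $\delta>0$ we have $\Hdim\DI_\delta(2)\le\frac43+10\delta$.
\end{theorem}

This is proved in \cite{Ch11} with an unspecified constant in place of $10$.
The linear order in $\delta$ is known to be sharp; see \cite{CC16} and
  \cite[Theorem~1.2]{YZ}.

The idea behind both bounds is to approach a singular pair by a chain of
  rational points that changes direction at every step.
Up to small factors, a point with denominator $q$ has $R^2$ possible
  successors with denominator at most $Rq$, and it locates the limit of the
  chain to within $q^{-3/2}$.
The dimension is the ratio of the exponents $2$ and $\tfrac32$.

Much of this framework comes from earlier work.
The lattice attached to a rational point, its use in measuring the distance
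  to neighbouring rationals, and the construction of successors along new
  rational lines are from \cite{Ch11}; up to scale, this is the Farey lattice
  of \cite{CC16}.
Cheung also discards collinear best approximations.
The use of three consecutive independent best approximations is classical,
  see \cite{DS69} and the survey \cite{Mo10}.
Covering by sets whose size depends only on the denominator follows
  \cite{CC16,LSST,YZ}.
A tree whose scales are fixed in advance, with steps long enough to absorb
  polynomial losses, is used for unequal weights in \cite{LSST}.

The simplification comes from two places.
For the upper bound (\S\ref{S:upper}), we pass directly from one change of
  direction to the next.
The condition (\ref{ieq:succ}) then accounts for a whole run of collinear best
  approximations, so that no intermediate approximation has to be counted and
  the successors are summed by a product of two zeta series.
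For the lower bound (\S\ref{S:lower}), we fix in advance the size of both the
  denominator and the shortest lattice vector.
This alone separates all the points of a generation.
There is no need to prune the tree, to study domains of best approximation,
  or to estimate the dimension of an inhomogeneous Cantor set.

Beyond first facts about lattices and Hausdorff measure, we quote only the
  mass distribution principle \cite[\S4.1]{Fa03}:
  \emph{if a Borel probability measure $\mu$ carried by $E\subset\R^2$
  satisfies $\mu(B(\by,r))\le r^s$ for all $\by$ and all $r$ below some fixed
  $r_0>0$, then $\Hdim E\ge s$.}
Here $B(\by,r)$ is the open disc with centre $\by$ and radius $r$.

\section{Two-dimensional lattices}\label{S:lattices}

\begin{notation}
Let $Q$ be the set of primitive vectors $(\bp,q)\in\Z^2\times\Z$ with $q>0$.
For $u=(\bp,q)\in Q$ we write $|u|=q$ for its \emph{height} and
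  $\dot u=\bp/q$ for the corresponding rational point.
For any $v=(\bp',q')\in\Z^3$ put
  $$[u,v]=q\bp'-q'\bp\in\Z^2.$$
Let $\Lambda(u)=\{[u,v]:v\in\Z^3\}$, and let $\lambda(u)$ be the length of
  a shortest nonzero vector of $\Lambda(u)$.
\end{notation}

For $u,v\in Q$ we have
\begin{equation}\label{eq:dist}
  [u,v]=|u||v|(\dot v-\dot u),
\end{equation}
  and this vanishes only when $u=v$.

\begin{lemma}\label{lem:lattice}
Let $u=(\bp,q)\in Q$.
\begin{enumerate}
\item[(a)] The lattice $\Lambda(u)$ has covolume $q$.
  Hence two nonparallel vectors $w,w'\in\Lambda(u)$ making an angle $\theta$
  satisfy $\|w\|\|w'\|\sin\theta\ge q$.
\item[(b)] For $w\in\Lambda(u)$, the solutions $v\in\Z^3$ of $[u,v]=w$ form
  a coset of $\Z u$.
  Hence their last coordinates run once through an arithmetic progression
  with difference $q$.
\item[(c)] If $v=(\bp',q')\in\Z^3$ is such that $w=[u,v]$ is primitive in
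  $\Lambda(u)$ and $\|w\|^2\le q'$, then $v\in Q$ and $\lambda(v)=\|w\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $u$ is primitive, $\bp$ has order $q$ modulo $q\Z^2$.
So $\Lambda(u)=q\Z^2+\Z\bp$ has covolume $q^2/q$, which gives (a).
The kernel of $[u,\cdot]$ is $\Z u$, which gives (b).

Since $[u,\cdot]$ identifies $\Z^3/\Z u$ with $\Lambda(u)$, the vector $[u,v]$
  is primitive in $\Lambda(u)$ exactly when the pair $u,v$ extends to a basis
  of $\Z^3$.
This condition is symmetric in $u$ and $v$.
In the situation of (c), therefore, $v\in Q$ and $w=-[v,u]$ is primitive
  in $\Lambda(v)$.
A vector of $\Lambda(v)$ that is not an integer multiple of $w$ is not parallel
  to $w$, so by (a) its length is at least $q'/\|w\|\ge\|w\|$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $u\in Q$, and write $q=|u|$ and $\lambda=\lambda(u)$.
\begin{enumerate}
\item[(a)] If $R^2\ge q$, then at most $2\pi R^2/q$ primitive vectors of
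  $\Lambda(u)$ have length at most $R$.
\item[(b)] If $\lambda^2\le q$ and $R\lambda/q\ge3$, then at least
  $\frac1{360}(R\lambda/q)^2$ primitive vectors of $\Lambda(u)$ have length
  in $[R/24,R]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Two of these vectors are either opposite or nonparallel.
By Lemma~\ref{lem:lattice}(a), the angle between them is at least $q/R^2$
  in both cases.

(b) Extend a shortest vector $w$ to a basis $w,w'$ of $\Lambda(u)$.
The component of $w'$ orthogonal to $w$ has length $h=q/\lambda\ge\lambda$.
After subtracting a multiple of $w$ from $w'$ we may assume $\|w'\|\le2h$.
Put $N=\lfloor R/(3h)\rfloor\ge R/(6h)$.
If $a,b\in\{1,\dots,N\}$ are coprime and $b>N/4$, then $aw+bw'$ is primitive and
  $$R/24\le bh\le\|aw+bw'\|\le3Nh\le R.$$
The number of such pairs $(a,b)$ is at least
  $$N^2-\frac{N^2}{4}-\sum_{n\ge2}\frac{N^2}{n^2}
     \ge\frac{N^2}{10}\ge\frac{R^2}{360h^2}.\qedhere$$
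\end{proof}

\section{Upper bound calculation}\label{S:upper}
Theorem~\ref{thm:DI} is trivial for $\delta>\tfrac1{15}$, so in this section
  we fix $0<\delta\le\tfrac1{15}$.
A \emph{rational line} is a line through two points of $\Q^2$.

\begin{definition}\label{def:sigma}
For $u\in Q$, let $\sigma(u)$ be the set of $v\in Q$ such that $[u,v]=mw$,
  where $m$ is a positive integer, $w$ is primitive in $\Lambda(u)$, and
\begin{equation}\label{ieq:succ}
  \|w\|^2\ge|u|,\qquad m\|w\|^2\le4\delta^2|v|.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:chain}
If $\bx\in\DI_\delta(2)$ lies on no rational line, then there are distinct
  $u_0,u_1,\ldots\in Q$ such that, for all $n$,
  $$u_{n+1}\in\sigma(u_n)\quad\text{and}\quad\|\bx-\dot u_n\|<|u_n|^{-3/2}.$$
\end{lemma}
\begin{proof}
The function $q\mapsto\dist(q\bx,\Z^2)$ on the positive integers is positive
  and has infimum zero.
Let $q_0<q_1<\cdots$ be the integers at which it is smaller than all its
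  earlier values, and write these values as $e_j=\|q_j\bx-\bp_j\|$ with
  $\bp_j\in\Z^2$.
The \emph{best approximations} $v_j=(\bp_j,q_j)$ belong to $Q$, because dividing
  by a common factor would reduce both $q_j$ and $e_j$.
Taking $T=q_{j+1}$ in (\ref{ieq:sing}) gives, after we discard finitely many terms,
\begin{equation}\label{ieq:best}
  e_j<\delta q_{j+1}^{-1/2}\quad\text{for all }j.
\end{equation}
In particular $\|\bx-\dot v_j\|<q_j^{-3/2}$.
For $j<l$ we also have
\begin{equation}\label{ieq:bracket}
  \|[v_j,v_l]\|=\|q_l(q_j\bx-\bp_j)-q_j(q_l\bx-\bp_l)\|\le2q_le_j.
\end{equation}

Call $j$ a \emph{corner} if $\dot v_{j-1},\dot v_j,\dot v_{j+1}$ are not collinear.
There are infinitely many corners, since otherwise a tail of $(\dot v_j)$,
  and with it the limit $\bx$, would lie on a rational line.
Let $(u_n)$ be the subsequence of $(v_j)$ indexed by the corners.
We must check that $v_l\in\sigma(v_j)$ when $j<l$ are consecutive corners.

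Write $[v_j,v_l]=mw$ with $m\ge1$ and $w$ primitive in $\Lambda(v_j)$.
The points $\dot v_j,\dots,\dot v_l$ are collinear, so (\ref{eq:dist}) shows
  that $[v_j,v_{j+1}]$ is a nonzero integer multiple of $w$.
By (\ref{ieq:bracket}) and (\ref{ieq:best}),
  $$m\|w\|^2\le\|[v_j,v_l]\|\,\|[v_j,v_{j+1}]\|
     \le4q_lq_{j+1}e_j^2\le4\delta^2q_l.$$
Since $j$ is a corner, the vector $[v_j,v_{j-1}]\in\Lambda(v_j)$ is not parallel
  to $w$.
Its length is at most $2q_je_{j-1}\le q_j^{1/2}$, so
  Lemma~\ref{lem:lattice}(a) gives $\|w\|\ge q_j^{1/2}$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $t=1+15\delta$.  Then every $u\in Q$ satisfies
  $$\sum_{v\in\sigma(u)}\left(\frac{|u|}{|v|}\right)^{1+t}\le\frac{9}{10}.$$
\end{proposition}
\begin{proof}
List the primitive vectors of $\Lambda(u)$ with $\|w\|^2\ge|u|$ in order of
  length as $w_1,w_2,\dots$.
Lemma~\ref{lem:count}(a) gives $\|w_i\|^2\ge i|u|/(2\pi)$.
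Fix $m$ and $i$, and consider the $v\in\sigma(u)$ with $[u,v]=mw_i$.
By (\ref{ieq:succ}), each ratio $|v|/|u|$ is at least
  $$y=\frac{mi}{8\pi\delta^2}\ge1.$$
By Lemma~\ref{lem:lattice}(b), these ratios differ from one another by nonzero
  integers.
Their contribution to the sum is therefore at most
  $\sum_{n\ge0}(y+n)^{-1-t}\le2y^{-t}$.
Summing over $m$ and $i$, and using $\zeta(t)\le t/(t-1)\le2/(15\delta)$,
  we obtain the bound
  $$2(8\pi\delta^2)^t\zeta(t)^2\le16\pi\delta^2\left(\frac{2}{15\delta}\right)^2
     =\frac{64\pi}{225}<\frac9{10}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DI}]
Put $s=\frac23(1+t)=\frac43+10\delta$.
For $u\in Q$, let $D(u)$ be the set of vectors that can be reached from $u$ by
  finitely many applications of $\sigma$.
Iterating Proposition~\ref{prop:key} gives
  $$\sum_{v\in D(u)}\bigl(|v|^{-3/2}\bigr)^s
     \le|u|^{-1-t}\sum_{n\ge0}\left(\frac9{10}\right)^n<\infty.$$
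Let $E(u)$ be the set of points that lie in $B(\dot v,|v|^{-3/2})$ for
  infinitely many $v\in D(u)$.
The discs in any tail of this series cover $E(u)$, so its $s$-dimensional
  Hausdorff measure is zero.
By Lemma~\ref{lem:chain}, the countably many sets $E(u)$ together with the
  countably many rational lines cover $\DI_\delta(2)$.
Hence $\Hdim\DI_\delta(2)\le s$.
\end{proof}

Letting $\delta\to0$ we conclude that $\Hdim\Sing(2)\le\frac43$.

\section{Lower bound calculation}\label{S:lower}

\begin{definition}\label{def:V}
For $k\ge1$ put $T_k=4^{k^2}$ and $H_k=T_k^{1/2}/k$, and let
  $$V_k=\{v\in Q: T_k\le|v|<2T_k,\ H_k/24\le\lambda(v)\le H_k\}.$$
The \emph{children} of $u\in V_k$ are the $v\in V_{k+1}$ with
  $\|[u,v]\|\le H_{k+1}$.
\end{definition}

Each $V_k$ is nonempty: Lemma~\ref{lem:lattice}(c) with $u=(0,0,1)$ shows that
  it contains $(\lfloor H_k/2\rfloor,1,T_k)$.
Distinct $v,v'\in V_k$ satisfy, by (\ref{eq:dist}),
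\begin{equation}\label{ieq:spacing}
  \|\dot v-\dot v'\|\ge\frac{\lambda(v)}{|v||v'|}\ge\frac{H_k}{96T_k^2}
     =\frac{2^{-3k^2}}{96k}=:\rho_k.
\end{equation}

\begin{lemma}\label{lem:children}
There are $c>0$ and $k_0\ge5$ such that, for $k\ge k_0$, every $u\in V_k$
  has at least $c\,2^{8k}k^{-4}$ children.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:count}(b) with $R=H_{k+1}$.
We have $\lambda(u)^2\le T_k\le|u|$ and
  $$\frac{R\lambda(u)}{|u|}\ge\frac{H_{k+1}H_k}{48T_k}\ge\frac{2^{2k}}{48k^2},$$
  which exceeds $3$ for large $k$.
So $\Lambda(u)$ has at least $c\,2^{4k}k^{-4}$ primitive vectors $w$ with
  $H_{k+1}/24\le\|w\|\le H_{k+1}$, where $c>0$ is an absolute constant.
Since $T_{k+1}>2^{4k}|u|$, Lemma~\ref{lem:lattice}(b) gives, for each such $w$,
  at least $2^{4k}$ solutions $v$ of $[u,v]=w$ with last coordinate in
  $[T_{k+1},2T_{k+1})$.
As $\|w\|^2\le T_{k+1}$, Lemma~\ref{lem:lattice}(c) shows that each of them lies
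  in $Q$ and has $\lambda(v)=\|w\|$.
They are therefore children of $u$.
\end{proof}

Fix $u_{k_0}\in V_{k_0}$.
Call a sequence $(u_k)_{k\ge k_0}$ with this first term \emph{admissible} if
  $u_{k+1}$ is a child of $u_k$ for every $k$.

\begin{lemma}\label{lem:singular}
If $(u_k)$ is admissible, then $\bx=\lim\dot u_k$ exists, is singular, and
  satisfies $\|\bx-\dot u_k\|\le\rho_k/4$ for all $k\ge k_0$.
\end{lemma}
\begin{proof}
By (\ref{eq:dist}),
  $$\|\dot u_{k+1}-\dot u_k\|\le r_k:=\frac{H_{k+1}}{T_kT_{k+1}}
     =\frac{2^{-3k^2-2k-1}}{k+1}.$$
Since $r_{k+1}\le r_k/2$, the limit exists and $\|\bx-\dot u_k\|\le2r_k$.
This is at most $\rho_k/4$ because $k\ge5$.
Given a large $T$, choose $k$ with $2T_k\le T<2T_{k+1}$ and write $u_k=(\bp,q)$.
Then $0<q<T$ and
  $$\|q\bx-\bp\|\le4T_kr_k=\frac{4}{k+1}\,T_{k+1}^{-1/2}<\frac{6}{k+1}\,T^{-1/2}.$$
As $k\to\infty$ with $T$, the point $\bx$ is singular.
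\end{proof}

\begin{proposition}\label{prop:lower}
  $\Hdim\Sing(2)\ge\frac43$.
\end{proposition}
\begin{proof}
Form a random admissible sequence by choosing each $u_{k+1}$ uniformly among
  the finitely many children of $u_k$.
Let $\mu$ be the distribution of the limit.
By Lemma~\ref{lem:singular}, $\mu$ is carried by a compact subset of $\Sing(2)$.

Consider a disc $B=B(\by,r)$ with $r\le\rho_{k_0}/4$, and choose $k\ge k_0$ with
  $\rho_{k+1}/4<r\le\rho_k/4$.
Suppose that two admissible sequences $(u_j)$ and $(u'_j)$ have limits in $B$.
For $k_0\le j\le k$, Lemma~\ref{lem:singular} gives
  $$\|\dot u_j-\dot u'_j\|<\frac{\rho_j}{4}+\frac{\rho_k}{2}+\frac{\rho_j}{4}\le\rho_j,$$
  so that $u_j=u'_j$ by (\ref{ieq:spacing}).
Thus $B$ determines the sequence up to index $k$, and Lemma~\ref{lem:children}
  yields
  $$\mu(B)\le\prod_{j=k_0}^{k-1}\frac{j^4}{c\,2^{8j}}=2^{-4k^2+O(k\log k)},
     \quad\text{while}\quad r=2^{-3k^2+O(k)}.$$
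For every $s<\tfrac43$ we therefore have $\mu(B(\by,r))\le r^s$ for all $\by$
  once $r$ is small enough.
The mass distribution principle gives $\Hdim\Sing(2)\ge s$.
\end{proof}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:DI} and
  Proposition~\ref{prop:lower}.

\begin{thebibliography}{99}
\bibitem{BCC}
  Bugeaud, Y., Cheung, Y. and Chevallier, N.
  {\em Hausdorff dimension and uniform exponents in dimension two,}
  Math. Proc. Cambridge Philos. Soc., {\bf 167} (2019), 249--284.

\bibitem{Ch11}
  Cheung, Y.
  {\em Hausdorff dimension of the set of singular pairs,}
  Ann. of Math., {\bf 173} (2011), 127--167; arXiv:0709.4534.

\bibitem{CC16}
  Cheung, Y. and Chevallier, N.
  {\em Hausdorff dimension of singular vectors,}
  Duke Math. J., {\bf 165} (2016), 2273--2329.

\bibitem{Da85}
  Dani, S. G.
  {\em Divergent trajectories of flows on homogeneous spaces and
    Diophantine approximation,}
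  J. Reine Angew. Math., {\bf 359} (1985), 55--89.

\bibitem{DFSU}
  Das, T., Fishman, L., Simmons, D. and Urba\'nski, M.
  {\em A variational principle in the parametric geometry of numbers,}
  Adv. Math., {\bf 437} (2024), Paper No. 109435.

\bibitem{DS69}
  Davenport, H. and Schmidt, W. M.
  {\em Approximation to real numbers by algebraic integers,}
  Acta Arith., {\bf 15} (1969), 393--416.

\bibitem{Fa03}
  Falconer, K.
  {\em Fractal geometry: mathematical foundations and applications,}
  2nd ed., Wiley, 2003.

\bibitem{KKLM}
  Kadyrov, S., Kleinbock, D., Lindenstrauss, E. and Margulis, G. A.
  {\em Singular systems of linear forms and non-escape of mass in the
    space of lattices,}
  J. Anal. Math., {\bf 133} (2017), 253--277.

\bibitem{KP}
  Kim, T. and Park, J.
  {\em On a lower bound of Hausdorff dimension of weighted singular vectors,}
  Mathematika, {\bf 70} (2024).

\bibitem{LSST}
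  Liao, L., Shi, R., Solan, O. N. and Tamam, N.
  {\em Hausdorff dimension of weighted singular vectors in $\R^2$,}
  J. Eur. Math. Soc., {\bf 22} (2020), 833--875.

\bibitem{Mo10}
  Moshchevitin, N. G.
  {\em Khintchine's singular Diophantine systems and their applications,}
  Russian Math. Surveys, {\bf 65} (2010), no. 3; arXiv:0912.4503.

\bibitem{YZ}
  Yang, B. and Zhu, T.
  {\em Exponent of convergence for Hausdorff dimension of
    Dirichlet-improvable vectors,}
  preprint (2026), arXiv:2609.35009.
\end{thebibliography}
\end{document}
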